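# Banach's polarization theorem in complex $L_p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banach proved that a symmetric multilinear form on a Hilbert space has the same norm as its homogeneous polynomial. We prove that the same holds on every complex $L_p$ space, $1<p<\infty$, in all sufficiently large degrees. More precisely, the $m$-th polarization constant of complex $L_p$ equals $\max\{1,m^{m/p}/m!\}$ whenever $m\ge Cp$, where $C$ is absolute. This range is optimal up to the value of $C$. We also prove Nikiforov's conjecture on nonnegative hypermatrices, with the sharp exponent.

## 1. Introduction

Scalars are complex throughout, and $q=p/(p-1)$. For a symmetric $m$-linear form $L$ on a normed space, put $\widehat L(x)=L(x,\dots,x)$. The polarization formula gives
$$\|\widehat L\|\le\|L\|\le \frac{m^m}{m!}\|\widehat L\|\le e^m\|\widehat L\|.\tag{1}$$
The comparison of these norms goes back to Problem 73 of Mazur and Orlicz in the Scottish Book. Let $K(m,p)$ be the least constant such that $\|L\|\le K(m,p)\|\widehat L\|$ on all $L_p$ spaces. The polynomial $z_1\cdots z_m$ shows that
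$$K(m,p)\ge\max\{1,\Pi_m\},\qquad \Pi_m:=m^{m/p}/m!.$$

**Previous results.**

- Banach [2] proved $K(m,2)=1$.
- Harris [7] proved $K(m,p)\le (m^m/m!)^{|p-2|/p}$ when $m$ is a power of $2$, and conjectured this bound for all $m$.
- Sarantopoulos [10] proved $K(m,p)=\Pi_m$ for $m\le q$, that is, for $p\le m/(m-1)$.
- One has $K(m,p)\le m^{m/q}/m!$ for $p\ge m$, and $K(m,p)\le\min\{m^{m-1}/m!,\ m^{m|1/2-1/p|}\}$ for $m/(m-1)\le p\le m$; see Chatzakou and Sarantopoulos [5].
- Dimant, Galicer and Rodríguez [6] proved that the polarization constants of each fixed finite-dimensional complex space grow subexponentially.
- Nikiforov [9] proved $\|L\|=\|\widehat L\|$ on $\ell_p^N$ when $p\ge m$ and $L$ has nonnegative coefficients.

For fixed $p\ne2$, all these upper bounds on $K(m,p)$ grow at least exponentially in $m$.

**New results.** A tuple of unit vectors $x_1,\dots,x_m\in\ell_p^N$ is *extremal* if $|L(x_1,\dots,x_m)|=\|L\|=1$ for some symmetric $L$. Call $(m,p)$ *rigid* if, for every $N$, every extremal tuple is collinear, meaning that it consists of scalar multiples of one vector. Rigidity implies $K(m,p)=1$.

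**Theorem 1.** There is an absolute constant $C$ such that, for $1\le p<\infty$ and $m\ge Cp$,
$$K(m,p)=\max\Big\{1,\frac{m^{m/p}}{m!}\Big\}.$$
If in addition $m^{m/p}<m!$, then $(m,p)$ is rigid.

**Theorem 2.** Let $m\ge2$ and $2\le p\le\infty$. Bernstein's inequality $\|DP\|\le m\|P\|$ holds for all $m$-homogeneous polynomials on $L_p$ spaces if and only if $p\le m$.

Thus $K(m,p)>1$ for $p>m$, so the range in Theorem 1 is optimal up to $C$.

**Theorem 3.** There is $\varepsilon_0>0$ such that $(m,p)$ is rigid for all $m\ge3$ and $|p-2|<\varepsilon_0$.

These theorems have several consequences.

- For $1<p<\infty$ and $p\ne2$, we have $K(2,p)>1$ but $K(m,p)=1$ for large $m$. This answers negatively, for complex spaces, Janson's question [8, Remark 2.14] whether polarization constants increase with the degree.
- Harris's conjectured bound holds for all $m$ when $2\le p<\infty$. Indeed, put $k=\min\{m,\lfloor p\rfloor\}$. Theorem 2 and $k!^2\ge k^k$ give $K(m,p)\le K(k,p)\le k^{k/q}/k!\le(k^k/k!)^{1-2/p}$.
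- For the single polynomial $z_1\cdots z_m$, Theorem 1 recovers the permanent inequality of Bristiel and Caputo [3] for large $m$. The proof of Theorem 1 does not use that inequality.

Nikiforov [9, Conjecture 3] conjectured that for every $m\ge3$ his theorem extends to all $p\ge p_0(m)$, for some $p_0(m)<2$. Section 8 deduces this from [3], with the optimal value $p_0(m)=m\log m/\log m!$.

We do not optimize $C$ or $\varepsilon_0$, and we leave open whether the formula of Theorem 1 holds for every $m$ when $p\le2$.

## 2. Preliminaries

By approximation with simple functions, it suffices to prove upper bounds in $\ell_p^N$. Assume $1<p<\infty$ unless stated otherwise. The letters $c,C$ denote positive absolute constants. Sums without an index run over coordinates. To *rotate* a vector is to multiply it by a unimodular scalar. In $L(z^k,\dots)$, the vector $z$ is repeated $k$ times.

For a unit vector $z$, its unique norming functional is $Jz=\bar z|z|^{p-2}$. For unit vectors $z,x$ put
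$$d(z,x)=1-|Jz(x)|.$$
This vanishes exactly when $z,x$ are collinear. For arbitrary vectors we use the coordinatewise Taylor remainder
$$\Delta(z,x)=|x|^p-|z|^p-p\operatorname{Re}\big(Jz\cdot(x-z)\big)\ge0 .$$
We also use the inequality [1]
$$\Big\|\frac{f+g}2\Big\|_s^2+(s-1)\Big\|\frac{f-g}2\Big\|_s^2\le1\qquad(\|f\|_s=\|g\|_s=1,\ 1<s\le2).\tag{2}$$

**Change of density.** Given unit vectors $x_1,\dots,x_m$, let $\mu=\frac1m\sum_i|x_i|^p$. Restrict to the support of $\mu$ and divide all vectors by $\mu^{1/p}$. This passes isometrically to $L_p(\mu)$, where $\mu$ is a probability measure and $\sum_i|x_i|^p=m$ pointwise.

Our basic step absorbs one variable into a block of equal variables. The use of the Schwarz lemma for such estimates goes back to Harris [7]. For $\rho>0$ and $b\ge0$ set
$$\psi_\rho(b)=\max_{0\le u\le1}\big(bu+(1-u^2)/\rho\big).$$

**Lemma 4.** For every symmetric $n$-linear $L$, all vectors $z,x$, and all $b\ge0$,
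$$|L(z^{n-1},x)|\le\psi_\rho(b)\max_{|s|=\rho}\Big|\widehat L\Big(z+\frac sn(x-bz)\Big)\Big|.$$
If $b\rho\ge2$, then $\psi_\rho(b)=b$. Moreover $\psi_e(b)\le e^{b-1}$, strictly for $0<b<1$.

*Proof.* Let $g(s)=\widehat L(z+\frac sn(x-bz))$. Then $L(z^{n-1},x)=bg(0)+g'(0)$. If $|g|\le1$ on $|s|\le\rho$, the Schwarz–Pick lemma gives $|g'(0)|\le(1-|g(0)|^2)/\rho$. This proves the first assertion. The second follows from $1-u^2\le2(1-u)$.

Now let $\rho=e$. For $u\le1/e$, the expression being maximized is at most $(1+b)/e$. For $u=1$ it equals $b$. For $1/e<u<1$, it is less than $bu-u\log u\le e^{b-1}$, because $2\sinh y<ey$ on $(0,1]$. ∎

Every subtuple of an extremal tuple is extremal. Hence rigidity in one degree $m\ge2$ implies rigidity in all larger degrees. For an extremal tuple with form $L$, define
$$M(S)=\max_{\|z\|=1}\big|L\big(z^{|S|},(x_i)_{i\notin S}\big)\big|\le1,\qquad r_k=\min_{\|z\|=1}\ \min_{|S|=k}\ \max_{i\in S}d(z,x_i).$$
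For any unit $z$, among any $k$ vectors of the tuple there is one with $d(z,x_i)\ge r_k$. Also, $r_k$ is nondecreasing in $k$, and $r_k=0$ exactly when some $k$ of the vectors are collinear.

**Lemma 5.** Suppose that for all $n>k$, all symmetric $n$-linear $L$ and all unit $z,x$,
$$|L(z^{n-1},x)|\le e^{-\kappa d(z,x)}\|\widehat L\|,\tag{3}$$
where $\kappa>0$. Then every extremal $m$-tuple with $m\ge4k$ satisfies
$$M(S)\le\exp(-\kappa m\,r_{\lceil m/2\rceil}/4)\qquad(|S|=k).$$

*Proof.* While $|S|\le m/2$, take $z$ attaining $M(S)$ and add to $S$ an index $j\notin S$ with $d(z,x_j)\ge r_{\lceil m/2\rceil}$. By (3), this multiplies $M(S)$ by at least $\exp(\kappa r_{\lceil m/2\rceil})$. There are at least $m/4$ steps, and $M\le1$ throughout. ∎

## 3. The second variation for $p\ge2$

Put $\|v\|_x^2=\sum|x|^{p-2}|v|^2$. For unit vectors $x,y$, Hölder's inequality gives
$$\|y-Jx(y)\,x\|_x^2=\|y\|_x^2-|Jx(y)|^2\le1-|Jx(y)|^2.\tag{4}$$

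**Lemma 6.** Let $y$ and $x_1,\dots,x_k$ be unit vectors, and let $Jx_i(v_i)=0$. Suppose a polynomial map $G:\mathbb C\to\ell_q^N$ satisfies $G(0)=Jy$ and $\|G(t)\|_q\le\prod_i\|x_i+tv_i\|$. Then $h=G'(0)$ satisfies
$$|h(w)|^2\le(p-1)\|w\|_y^2\sum_i\|v_i\|_{x_i}^2\qquad\text{for all }w.$$

*Proof.* Raise the hypothesis to the power $q$ and average over $|t|=r\to0$. The right side is
$$1+\frac{pq}4r^2\sum_i\|v_i\|_{x_i}^2+o(r^2).$$
On the left, a coordinate with $y_a\ne0$ contributes
$$|y_a|^p+\frac{q^2}4r^2|y_a|^{2-p}|h_a|^2+o(r^2).$$
If $p=2$, this holds for all coordinates. If $p>2$ and $y_a=0$, then $h_a=0$, since otherwise that coordinate contributes a term of order $r^q\gg r^2$. Hence $\sum|y|^{2-p}|h|^2\le(p-1)\sum_i\|v_i\|^2_{x_i}$. Apply Cauchy–Schwarz. ∎

**Proof of Theorem 2.** Bernstein's inequality says that $|L(x^{m-1},y)|\le\|\widehat L\|$ for unit $x,y$.

Let $2\le p<m$. Choose unit $x,y$ maximizing $|L(x^{m-1},y)|$, and normalize $L(x^{m-1},y)=1$. The first-order conditions are
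$$L(x^{m-1},\cdot)=Jy,\qquad L(x^{m-2},y,\cdot)=Jx.$$
Put $\alpha=Jy(x)$, $\beta=Jx(y)$ and $v=y-\beta x$. Apply Lemma 6 to $G(t)=L((x+tv)^{m-1},\cdot)$. Here $h=(m-1)(Jx-\beta Jy)$. Taking $w=x-\alpha y$ and using (4) gives
$$(m-1)|1-\alpha\beta|^2\le(p-1)(1-|\alpha|^2)(1-|\beta|^2)\le(p-1)|1-\alpha\beta|^2.$$
Thus $\alpha\beta=1$, so *$x$ and $y$ are collinear*. This proves the inequality for $p<m$. The case $p=m\ge3$ follows by continuity in $p$, and $p=m=2$ is Banach's theorem.

Now let $p>m$, and suppose the inequality holds on $L_p(\mu)$, where $\mu$ is the uniform probability on $\{0,\dots,N\}$. Put $x_a=e^{i\pi a/N}$ and $y=\bar x^{\,m-1}$. By Hahn–Banach and homogeneity, there is a random vector $Z$ in the unit ball such that $L(x^{m-1},y)=\mathbb E\widehat L(Z)$ for every symmetric $L$.

The choice $\widehat L(z)=\int z^m d\mu$ gives $\mathbb E\int Z^m d\mu=1$. Since $p>m$, all coordinates of $Z$ are almost surely $m$-th roots of unity. The choice $\widehat L(z)=z_a^{m-1}z_b$ then gives, with $\theta=\pi(b-a)/N$,
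$$\mathbb E|Z_a-Z_b|^2=2-\tfrac2m\big((m-1)\cos\theta+\cos((m-1)\theta)\big).$$
This is at most $(m-1)\theta^2$, and it is at least $2$ when $\theta=\pi$. Distinct roots of unity are at distance at least $2\sin(\pi/m)$, so the triangle inequality gives $|Z_0-Z_N|^2\le C_m\sum_a|Z_a-Z_{a+1}|^2$. Taking expectations yields $2\le C_m(m-1)\pi^2/N$, which fails for large $N$. ∎

**Lemma 7.** If an extremal $m$-tuple is not collinear, then for every unit $y$,
$$\sum_i|Jx_i(y)|\le2\sqrt{(p-1)m}.$$

*Proof.* Let $y$ maximize the left side, with value $ma$. Noncollinearity gives $a<1$. Rotate the vectors so that $\alpha_i=Jx_i(y)\ge0$, and normalize $L(x_1,\dots,x_m)=1$. The functional $\sum_iJx_i$ attains its norm at $y$, so it equals $ma\,Jy$. Leaving the $i$-th slot of $L$ open gives the functional $Jx_i$.

Choose $j$ with $\alpha_j\le a$. Put $\gamma=Jy(x_j)$, $\beta_i=Jx_i(x_j)$ and $v_i=x_j-\beta_ix_i$. Then $\sum_i\beta_i=ma\gamma$. For $G(t)=L((x_i+tv_i)_{i\ne j},\cdot)$, symmetry of $L$ gives
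$$G(0)=Jx_j,\qquad G'(0)=\sum_i(Jx_i-\beta_iJx_j)=ma(Jy-\gamma Jx_j).$$
By (4) and Cauchy–Schwarz, $\sum_i\|v_i\|_{x_i}^2\le m(1-a^2|\gamma|^2)$. Lemma 6 with $w=y-\alpha_jx_j$ now gives
$$ma^2|1-\alpha_j\gamma|^2\le(p-1)(1-\alpha_j^2)(1-a^2|\gamma|^2).$$
Each of the last two factors is at most $2|1-\alpha_j\gamma|$, which is nonzero. Hence $ma^2\le4(p-1)$. ∎

## 4. Theorem 1 for $p\ge2$

**Lemma 8.** For $p\ge2$ and $n\ge300p$, inequality (3) holds with $\kappa=1/2$.

*Proof.* Rotate $x$ so that $b=Jz(x)\ge0$. Put $d=1-b$ and $v=x-bz$. For $|t|\le1/(4p)$ we have $|z|+|tv|\le(1+1/p)\max(|z|,|v|/4)$. Taylor's formula gives
$$\|z+tv\|^p\le1+\frac e2p^2|t|^2\sum|v|^2\max(|z|,|v|/4)^{p-2}.$$
By (4), the coordinates with $|v|\le4|z|$ contribute at most $2d$ to the sum.

At any other coordinate, $|x|>3|z|$ and $|v|\le\frac43|x|$. There the summand is at most $16\cdot3^{-p}|x|^p$, while $\Delta(z,x)\ge(1-p3^{1-p})|x|^p\ge|x|^p/3$. Since $\sum\Delta(z,x)=pd$, these coordinates contribute at most $48p3^{-p}d\le11d$.

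Thus $\|z+tv\|^p\le1+18p^2|t|^2d$. For $|t|=e/n$ this gives $\|z+tv\|^n\le e^{d/2}$. Apply Lemma 4 with $\rho=e$. ∎

To use Lemma 8 we must first reach degree about $p$. Inequality (1) would lose a factor exponential in $p$. We reduce this loss to a constant.

**Proposition 9.** There are absolute constants $C_1\ge300$ and $C_2$ such that $K(\lceil C_1p\rceil,p)\le e^{C_2}$ for all $p\ge2$.

*Proof.* Let $m=\lceil C_1p\rceil$, with $C_1$ chosen below. If $m>2^p$, then $m$ is bounded in terms of $C_1$, and (1) suffices. Otherwise, take an extremal tuple with form $L$ and change density. Then $|x_i|\le2$ and $\sum_i|x_i|^2\le m$ pointwise. With $\tau=10^{-5}$, put
$$Q_k(z)=L(z^k,x_{k+1},\dots,x_m),\qquad \pi_k(z)=e^{\tau k(\|z\|_\infty-8)},$$
$$\Phi_k(z)=\frac1{2\varepsilon}\log\int \exp\Big(\varepsilon\Big(k|z|^2-\sum_{i\le k}|x_i|^2\Big)\Big)d\mu,\qquad a_k=\max_z|Q_k(z)|e^{-\Phi_k(z)-\pi_k(z)}.$$
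We claim that, for suitable absolute $\varepsilon>0$ and $k_1$,
$$a_k\le a_{k+1}\qquad(k_1\le k<m).\tag{5}$$

Granting (5), take $C_1=\max\{300,k_1,1/(2\varepsilon)\}$. Inequality (1) in the supremum norm gives a $z$ with $\|z\|_\infty\le2$ and $|Q_{k_1}(z)|\ge e^{-k_1}$. Hence $a_{k_1}\ge e^{-3k_1-1}$. On the other hand, $e^{|z|^2-1}\ge|z|^2$ gives $e^{\Phi_m(z)}\ge\|z\|_{2\varepsilon m}^m\ge\|z\|_p^m$. So $a_m\le\|\widehat L\|$, and the proposition follows.

To prove (5), let $z$ attain $a_k$. Write $h=\|z\|_\infty$, $\pi=\pi_k(z)$ and $\theta=\tau h\pi$. Let $\nu$ be the probability measure whose density with respect to $\mu$ is proportional to the integrand in $\Phi_k(z)$. Stationarity under real scaling of $z$ gives
$$\int|z|^2d\nu=1-\theta.$$
In particular $\theta\le1$, which forces $h\le16$ if $k_1$ is large.

Let $n=k+1$, and rotate $x=x_n$ so that $b=\int\bar zx\,d\nu\in[0,2]$. For $|s|=e$ put
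$$v=x-bz,\qquad z_s=z+sv/n,\qquad D=\int|x-z|^2d\nu.$$
By Lemma 4, it suffices to show
$$b-1+\big(\Phi_n(z_s)-\Phi_k(z)\big)+\big(\pi_n(z_s)-\pi\big)\le0.\tag{6}$$

The first bracket equals $\frac1{2\varepsilon}\log\int e^{\varepsilon Y}d\nu$, where
$$Y=|z|^2-|x|^2+2\operatorname{Re}(s\bar zv)+e^2|v|^2/n.$$
We have $|1-b|\le\theta+\sqrt D$ and $|v|\le|x-z|+16|1-b|$. Hence $|Y|\le C$ and $\int(Y^2+|v|^2)d\nu\le C(D+\theta)$. Also,
$$\int\bar zv\,d\nu=b\theta,\qquad b-1+\frac12\int(|z|^2-|x|^2)\,d\nu=-\frac D2-\theta.$$
For small $\varepsilon$ we may use $e^{\varepsilon Y}\le1+\varepsilon Y+\varepsilon^2Y^2$, obtaining
$$b-1+\Phi_n(z_s)-\Phi_k(z)\le-\frac D2-\theta+b\theta\operatorname{Re}s+C\Big(\varepsilon+\frac1k\Big)(D+\theta).\tag{7}$$

For the second bracket, when $k$ is large,
$$n\|z_s\|_\infty\le h|n-bs|+2e\le hn-hb\operatorname{Re}s+6.$$
Thus $\pi_n(z_s)\le\pi e^{\tau u}$, where $u=h-2-hb\operatorname{Re}s$. Since $|u|\le102$, we have $e^{\tau u}\le1+\tau(u+1)$. Therefore
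$$\pi_n(z_s)-\pi\le\theta-b\theta\operatorname{Re}s-\tau\pi\le\theta-b\theta\operatorname{Re}s-\theta/16.$$
Adding this to (7) proves (6) for small $\varepsilon$ and large $k_1$. ∎

**Proof of Theorem 1 for $p\ge2$.** Let $m\ge Cp$ and take an extremal $m$-tuple. By Proposition 9, $M(S)\ge e^{-C_2}$ when $|S|=\lceil C_1p\rceil$. Lemmas 5 and 8 give $r:=r_{\lceil m/2\rceil}\le8C_2/m$.

After rotations, there is thus a unit $z$ with $Jz(x_i)\ge1-r$ for at least half of the indices. For these, $\|Jz+Jx_i\|_q\ge2-r$. By (2), for large $C$,
$$\|Jz-Jx_i\|_q^2\le4(p-1)r\le1/4.$$
Hence $\sum_i|Jx_i(z)|\ge m/4>2\sqrt{(p-1)m}$. By Lemma 7, the tuple is collinear. ∎

## 5. Two estimates for $1<p\le2$

The real Hessian of $|w|^p$ is at least $p(p-1)|w|^{p-2}$, and $u\mapsto u^{p/2}$ is concave. These two facts give
$$\frac{p(p-1)}2\max(|z|,|x|)^{p-2}|x-z|^2\le\Delta(z,x)\le\frac p2|z|^{p-2}|x-z|^2.\tag{8}$$
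Coordinates where both vectors vanish are ignored.

**Lemma 10.** Let $z,x$ be unit vectors and $T\ge2$. After rotating $x$, there is $b\in[0,1]$ such that $d(z,x)\le3(1-b)$ and, for $|t|\le1/(2T)$,
$$\log\|z+t(x-bz)\|\le(1-b)\Big(p(1+2/T)(2/T)^{p-1}|t|+3qT|t|^2\Big).$$

*Proof.* Let $E=\{|x|>T|z|\}$, and rotate $x$ so that $b=\sum_{E^c}Jz\cdot x\ge0$. Put
$$v=x-bz,\qquad\delta=\sum_E|x|^p,\qquad\Gamma=\sum_{E^c}\Delta(z,x).$$
Direct expansion gives
$$p(1-b)=\Gamma+\delta+(p-1)\sum_E|z|^p\ge\Gamma+\delta.$$
In particular, $d(z,x)\le1-b+\delta\le3(1-b)$.

On $E$ we have $|v|\le(1+1/T)|x|$ and $|z|+|tv|\le2|x|/T$. So there
$$|z+tv|^p\le|z|^p+p|t|(1+1/T)(2/T)^{p-1}|x|^p.$$
On $E^c$ apply the upper bound in (8) to $\Delta(z,z+tv)$. The linear term satisfies $\sum_{E^c}Jz\cdot v=b\sum_E|z|^p\le\delta T^{-p}$. Altogether,
$$\frac{\|z+tv\|^p-1}p\le|t|\delta(1+2/T)(2/T)^{p-1}+\frac{|t|^2}2\sum_{E^c}|z|^{p-2}|v|^2.$$
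The lower bound in (8) gives $\sum_{E^c}|z|^{p-2}|x-z|^2\le2qT(1-b)$. Hence the last sum is at most $(4qT+2)(1-b)$. Finally use $\delta\le p(1-b)$ and $\log u\le(u^p-1)/p$. ∎

**Lemma 11.** For every extremal $m$-tuple and $k\le m$, some $S$ of size $k$ satisfies $M(S)\ge e^{-Cqkr_k}$.

*Proof.* It suffices to prove that $|L(x_1,\dots,x_k)|\le e^{Cqkr}\|\widehat L\|$ whenever $L$ is symmetric and $k$-linear, and $d(z,x_i)\le r$ for all $i$. For $r\ge1/2$ this follows from (1).

Otherwise write $x_i=Jz(x_i)(z+v_i)$, so that $Jz(v_i)=0$. Then
$$\sum\Delta(z,z+v_i)=\|z+v_i\|^p-1\le(1-r)^{-2}-1\le6r.$$
Pointwise, $\Delta(z,z+v)$ lies between $(p-1)/2$ and $12$ times $|v|^2(|z|+|v|)^{p-2}$. This follows from (8), together with $\Delta(z,z+v)\le6|v|^p$ when $|v|>|z|$. Consequently $\|z+\lambda v_i\|\le1+Cqr$ for $|\lambda|\le3e$.

Let $V$ be the absolutely convex hull of the $v_i$. By convexity of the norm,
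$$F:=\sup_{v\in3eV}|\widehat L(z+v)|\le e^{Cqkr}\|\widehat L\|.$$
We now argue as in Bohr's power series theorem. Carathéodory's inequality says that if $|\sum_j g_j\lambda^j|\le F$ on the unit disc, then $|g_j|\le2(F-|g_0|)$ for $j\ge1$. Thus
$$\binom kj|L(z^{k-j},v^j)|\le2(3e)^{-j}\big(F-|\widehat L(z)|\big)\qquad(v\in V).$$
Polarizing the last $j$ variables costs at most $e^j$. Expanding by multilinearity, we obtain
$$|L(z+v_1,\dots,z+v_k)|\le|\widehat L(z)|+2\big(F-|\widehat L(z)|\big)\sum_{j\ge1}3^{-j}=F.$$
Since $|Jz(x_i)|\le1$, the claim follows. ∎

**Corollary 12.** For each $q_0$ there is $m_0$ such that $(m,p)$ is rigid whenever $2\le q\le q_0$ and $m\ge m_0$.

*Proof.* Choose $T$, and then $k$, large in terms of $q_0$. For $n>k$ and $|s|=e$, Lemma 10 gives $\|z+\frac sn(x-bz)\|^n\le e^{(1-b)/2}$. By Lemma 4, (3) holds with $\kappa=1/6$.

Lemmas 5 and 11 give $mr_k/24\le Cq_0kr_k$. For large $m$ this forces $r_k=0$, so $k$ of the vectors are collinear with one unit vector $z$. For every other $x_j$, the tuple $(z^k,x_j)$ is extremal, and (3) forces $d(z,x_j)=0$. ∎

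## 6. The transition near $p=1$

In this section $q$ is sufficiently large, and $o(1)$ refers to $q\to\infty$, uniformly in all other data. We prove:

**Proposition 13.** For large $q$, the pair $(m,p)$ is rigid whenever $\Pi_m<1$.

Stirling's formula gives $\Pi_n\ge1$ for $n\le e^q/2$, and $\Pi_n<1$ for $n\ge e^q$. For $q<n\le2e^q$, put
$$t=(n-1)^{-1/p},\qquad R=n^{1/q},\qquad B_n=\frac{\Pi_n}{\Pi_{n-1}}=\frac{(1+t^p)^{n/p}}{nt}.$$
Then $R\le e+o(1)$ and $nt=R+o(1)\le3$. Since $\log(RB_n)=\frac{n-1}p\log\frac n{n-1}$, we have
$$1-2/q\le\log(RB_n)<1-1/q.\tag{9}$$
In particular $B_n=(1+o(1))e/R$ and $B_n\ge e^{-3/q}$. Also $B_n\ge1$ for $n\le e^{q-2}$, and $B_n<1$ for $n\ge e^{q-1}$.

We shall order the vectors of an extremal tuple so that absorbing the $n$-th vector costs a factor at most $B_n$.

### 6.1. One step

Define the *overlap* $\omega(u,v)=\sum\min(|u|,|v|)^p$. Let $\zeta$ be uniform on the unit circle. For scalars $|a|\ge|b|$ and $p\le3/2$,
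$$\mathbb E|a+\zeta b|^p\le(|a|^2+|b|^2)^{p/2}\le|a|^p+\tfrac34|b|^p,\qquad \big||a+b|^p-|a|^p-|b|^p\big|\le C|a|^{p-1}|b|.$$
Summing the first inequality gives
$$\mathbb E\|u+\zeta v\|^p\le\|u\|^p+\|v\|^p-\omega(u,v)/4.\tag{10}$$
The second, with Hölder's inequality and $t\le3t^p$, gives for $\|z\|=1$ and $\|v\|\le2$
$$\big|\|z+tv\|^p-1-t^p\|v\|^p\big|\le Ct^p\,\omega(z/t,v)^{1/p}.\tag{11}$$
For unit vectors $z,z'$, Hölder's inequality also gives
$$|\omega(z,x)-\omega(z',x)|\le\sum\big||z|^p-|z'|^p\big|\le2\|z-z'\|.\tag{12}$$

**Lemma 14.** There is an absolute $\kappa\in(0,1)$ with the following property. Let $q<n\le2e^q$, let $L$ be symmetric and $n$-linear, and let $z,x$ be unit vectors. Put $\sigma=\omega(z/t,x)\in[0,1]$. Then some unit $z'$ with $\|z'-z\|\le12/n$ satisfies
$$|L(z^{n-1},x)|\le\max\{B_ne^{-\kappa\sigma},\ e^{-\kappa d(z,x)}\}\,|\widehat L(z')|.\tag{13}$$

*Proof.* In each case below, $z'$ is the normalization of a vector within $6/n$ of $z$. This gives the bound on $\|z'-z\|$.

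Put $U(\zeta)=(\|z+t\zeta x\|^p-1-t^p)/(pt^p)$, so that
$$\|z+t\zeta x\|^n=(1+t^p)^{n/p}(1+pU/n)^{n/p}.\tag{14}$$
By (10) and (11), $\mathbb EU\le-\sigma/6$ and $|U|\le C\sigma^{2/3}$. Cauchy's formula $nt\,L(z^{n-1},x)=\mathbb E\,\bar\zeta\widehat L(z+t\zeta x)$ yields a $z'$ with
$$|L(z^{n-1},x)|\le B_n\,(\mathbb Ee^U)\,|\widehat L(z')|.$$
If $\sigma\le\sigma_0$, a small absolute constant, then $\mathbb Ee^U\le1-\sigma/6+C\sigma^{4/3}\le e^{-\sigma/12}$. If $\sigma>\sigma_0$ and $\max U\le\eta$, then
$$\mathbb Ee^U\le e^\eta\big(1+c\,\mathbb E\min(U,0)\big)\le e^\eta(1-c\sigma_0/6).$$
Fix an absolute $\eta>0$ making the last expression less than $1$. Then (13) holds in both cases.

It remains to treat $\max U>\eta$. By (14), for some $\zeta$,
$$n\log\|z+t\zeta x\|\ge1+\eta-o(1).\tag{15}$$
The left side is at most $nt=R+o(1)$, so $n\ge q^3$ for large $q$. Apply Lemma 10 with $T=n/q^2$. Since $(2/T)^{p-1}=(1+o(1))/R$, it gives
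$$n\log\Big\|z+\frac sn(x-bz)\Big\|\le(1-b)\Big(\frac{|s|}R+o(1)\Big)\qquad(|s|\le3).$$
Take $s=nt\zeta$ and use the triangle inequality and (15). This gives $1+\eta\le1-b+Rb+o(1)$, so $b\ge\eta/2$. For any $\rho\le3$, Lemma 4 now provides a $z'$ with
$$|L(z^{n-1},x)|\le\psi_\rho(b)\exp\big((1-b)(\rho/R+o(1))\big)\,|\widehat L(z')|.\tag{16}$$

If $b>0.9$ and $R>2.5$, take $\rho=2.25$. Then $\psi_\rho(b)=b$, and the factor in (16) is at most $e^{-(1-b)/20}\le e^{-d(z,x)/60}$.

Otherwise take $\rho=R$. The function $\rho\mapsto\rho\psi_\rho(b)$ is nondecreasing and $1$-Lipschitz. We claim that $R\psi_R(b)\le(1-c)e^b$. For $b\in[\eta/2,0.9]$, this follows from $R\le e+o(1)$, the strict inequality in Lemma 4, and compactness. For $b>0.9$ and $R\le2.5$, it follows from $R\psi_R(b)\le2.5b\le2.5e^{b-1}$. The factor in (16) is therefore at most $(1-c+o(1))B_n$, which proves (13). ∎

### 6.2. Structure of an extremal tuple

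Rigidity passes to larger degrees, so in Proposition 13 we may assume $e^q/2<m\le2e^q$. Fix an extremal $m$-tuple, and put
$$\gamma=\tfrac16e^{-6/\kappa},\qquad l=\lfloor\gamma m/1000\rfloor,\qquad k_0=\lceil m/q^2\rceil.$$
For $k_0\le n\le m$ we have $nt=e+o(1)$ and $B_n=1+o(1)$. Partition the tuple into classes of collinear vectors. Call a class *large* if it has at least $k_0$ members.

**Claim A.** If $u$ belongs to a large class and $\omega(u,x_j)\ge\gamma$, then $x_j$ belongs to that class. There is at most one large class.

*Proof.* Suppose $x_j$ lies outside the class, and apply (13) to the extremal tuple $(u^{k_0},x_j)$. Since $\sigma\ge\gamma$ and $d(u,x_j)>0$, both terms of the maximum are less than $1$. This contradicts extremality.

If $u,v$ represent two large classes, then $(u^{k_0},v^{k_0})$ is extremal. Cauchy's estimate gives
$$\max_{|\zeta|=1}\|u+\zeta v\|^{2k_0}\ge\binom{2k_0}{k_0}\ge\frac{4^{k_0}}{2k_0+1}.$$
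By (2), $\|u-\zeta v\|^2\le Cq(\log k_0)/k_0=o(1)$ for some $\zeta$. By (12), $\omega(u,v)=1-o(1)$, contradicting the first assertion. ∎

**Claim B.** For every unit $w$, fewer than $l$ of the vectors outside the large class (if there is one) satisfy $\omega(w,x_j)\ge\gamma$.

*Proof.* Suppose $l$ of them do. Work with this extremal subtuple, and let $r=r_{k_0}$ for it. It has no large class, so $0<r\le1$.

Put $H=\lceil2/\gamma\rceil$. Among any $H$ of these vectors, two have overlap at least $H^{-2}$. To see this, put $f_i=\min(|w|,|x_i|)^p$ and sum over coordinates the inequality
$$\sum_if_i\le|w|^p+\sum_{i<j}\min(f_i,f_j).$$

Let $k_0\le|S|\le l/2$, put $n=|S|+1$, and let $z$ attain $M(S)$. We show that adding one or two indices to $S$ multiplies $M(S)$ by at least $e^{cr}$. Call $j\notin S$ *singular* if $\omega(z/t,x_j)\le\sigma_1$, where $\sigma_1$ is a small absolute constant chosen below.

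Suppose first that there are at least $H$ singular indices. Choose two of them with $\omega(x_i,x_j)\ge H^{-2}$. Put $v=\zeta x_i+\zeta'x_j$, with independent uniform phases. Cauchy's formula gives
$$M(S)\le\frac{\mathbb E\|z+tv\|^{n+1}}{(n+1)nt^2}\,M(S\cup\{i,j\}).$$
The denominator is $e^2+o(1)$. Since $\omega(z/t,v)^{1/p}\le2\sigma_1^{1/p}$, inequality (11) gives
$$\|z+tv\|^{n+1}\le\exp\big(\|v\|^p+C\sigma_1^{2/3}+o(1)\big).$$
Here $\|v\|^p\le2+o(1)$, while $\mathbb E\|v\|^p\le2-1/(4H^2)$ by (10). Convexity of the exponential gives $\mathbb Ee^{\|v\|^p}\le e^2(1-1/(10H^2))+o(1)$. For small enough $\sigma_1$, we obtain $M(S\cup\{i,j\})\ge e^cM(S)$.

Suppose instead that there are fewer than $H$ singular indices. Then at least $k_0$ indices outside $S$ are nonsingular, and one of them satisfies $d(z,x_j)\ge r$. Since $B_ne^{-\kappa\sigma_1}\le e^{-\kappa\sigma_1/2}$, inequality (13) gives $M(S\cup\{j\})\ge e^{cr}M(S)$.

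Start from the set of size $k_0$ given by Lemma 11. We can perform at least $l/5$ steps, and $M\le1$. Hence $crl/5\le Cqk_0r$. This is impossible, since $r>0$ and $qk_0=o(l)$. ∎

### 6.3. Ordering the vectors

**Proof of Proposition 13.** For $k_1\le k\le m$ we construct sets $S_k$ of size $k$ and unit vectors $z_k$. Write
$$V_k=\big|L\big(z_k^k,(x_i)_{i\notin S_k}\big)\big|\le1.$$
If there is a large class, start with that class as $S_{k_1}$ and one of its vectors as $z_{k_1}$. Then $V_{k_1}=1$. Otherwise take any set of size $k_1=\lfloor q\rfloor$. Sarantopoulos's theorem $K(k_1,p)=\Pi_{k_1}$ provides a $z_{k_1}$ with $V_{k_1}\ge1/\Pi_{k_1}$.

At time $k$, add an index $j\notin S_k$ with the *largest* overlap $\omega(z_k,x_j)$. Let $z_{k+1}$ be given by Lemma 14. We claim that
$$V_k\le B_{k+1}V_{k+1}.\tag{17}$$
If $k+1\le m/20$, then $B_{k+1}\ge1$ by (9), and (17) follows from (13).

Let $k+1>m/20$. We first show that $\omega(z_k,x_j)\le3\gamma$. Suppose not. For $\max(k_1,k-l)\le i\le k$ we have $i\ge m/40$, so
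$$\|z_i-z_k\|\le480\,l/m\le\gamma/2.$$
By (12), $\omega(z_i,x_j)>2\gamma$ at all these times. There are two cases.

- If $k-l<k_1$, then $k_1>m/40>q$, so we started from a large class. Now $\omega(z_{k_1},x_j)>2\gamma$ contradicts Claim A.
- If $k-l\ge k_1$, then $x_j$ was available at each time $i\in[k-l,k]$. So the vector chosen at time $i$ has overlap greater than $2\gamma$ with $z_i$, and hence greater than $\gamma$ with $z_k$. These $l+1$ vectors contradict Claim B.

Thus $\omega(z_k,x_j)\le3\gamma$. For unit vectors, Hölder's inequality and Cauchy–Schwarz give
$$|Jz(x)|\le\sum|z|^{p-1}|x|\le\Big(\sum|z|^{p/2}|x|^{p/2}\Big)^{2/q}\le(2\omega(z,x))^{1/q}.$$
Therefore $d(z_k,x_j)\ge1-e^{-6/(\kappa q)}\ge3/(\kappa q)$. Since $B_{k+1}\ge e^{-3/q}$, inequality (13) proves (17).

Multiplying the inequalities (17) gives $V_{k_1}\le\Pi_m/\Pi_{k_1}$. Without a large class, this contradicts $\Pi_m<1$. With a large class, it gives $\Pi_{k_1}\le\Pi_m<1$, so $k_1>e^q/2$. Then $B_n<1$ for all $k_1<n\le m$, and $\Pi_{k_1}\le\Pi_m$ forces $k_1=m$. The tuple is collinear. ∎

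**Completion of the proof of Theorem 1.** Put $p_m=m\log m/\log m!$. Then $\Pi_m<1$ exactly when $p>p_m$, and $p_m<2$ for $m\ge3$. Corollary 12 and Proposition 13 give rigidity for $p_m<p\le2$, once $m$ exceeds an absolute constant. Section 4 covers $p\ge2$.

Finally let $1\le p\le p_m<s\le2$. After the change of density, unit vectors $x_1,\dots,x_m$ satisfy $|x_i|\le m^{1/p}$, and so $\|x_i\|_s\le m^{1/p-1/s}$. Also $\|\cdot\|_p\le\|\cdot\|_s$. Since $K(m,s)=1$, it follows that $K(m,p)\le m^{m/p-m/s}$. Letting $s\downarrow p_m$ gives $K(m,p)\le\Pi_m$. ∎

## 7. Proof of Theorem 3

It suffices to treat $m=3$. For $p=2$, rigidity is due to Carando and Rodríguez [4]; here is a short proof. Suppose $x_1,x_2$ in an extremal triple are not collinear. Rotate them so that their inner product is real, and put $y_\pm=(x_1\pm x_2)/2$. These vectors are nonzero and orthogonal, and $\|y_+\|^2+\|y_-\|^2=1$. Since
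$$L(x_1,x_2,x_3)=L(y_+^2,x_3)-L(y_-^2,x_3),$$
both triples $(y_\pm,y_\pm,x_3)$ are extremal after normalization. By the proof of Theorem 2, $x_3$ is collinear with both $y_+$ and $y_-$, a contradiction.

Now suppose there are noncollinear extremal triples along a sequence $p\to2$. Choose Auerbach bases in their spans, and pass to a subsequence along which the norms, vectors and forms converge. By Clarkson's inequalities, the limit norm satisfies the parallelogram law. The limit triple is extremal, hence collinear. After rotations we may therefore assume $\|x_i-x_1\|\to0$.

Choose a unit functional $f=Jz$ maximizing $\prod_i|f(x_i)|$. Then $|f(x_i)|\to1$, and the first-order condition gives $z=\frac13\sum_ix_i/f(x_i)$. Thus $x_i=f(x_i)(z+v_i)$, where
$$\sum_iv_i=0,\qquad Jz(v_i)=0,\qquad\|v_i\|\to0,$$
and the $v_i$ are not all zero. Put $h_i=\sum(|z|+|v_i|)^{p-2}|v_i|^2$. Uniformly for $|\xi|\le4$,
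$$\|z+\xi v_i\|^p=1+\sum\Delta(z,z+\xi v_i)=1+(|\xi|^2+o(1))h_i.\tag{18}$$
To check this at one coordinate, scale so that $|z|+|v_i|=1$. If $|v_i|\le1/10$, use uniform convergence of the Hessian of $|w|^p$ on $1/2\le|w|\le2$. Otherwise use uniform convergence of $|w|^p$ and its gradient on bounded sets. In particular, $h=h_1+h_2+h_3$ is positive and tends to zero.

Let the random variable $\xi$ take each square root of $-1$ with probability $1/4$, each cube root of $64$ with probability $1/192$, and the value $0$ otherwise. Then
$$\mathbb E\xi^2=-\tfrac12,\qquad\mathbb E\xi^3=1,\qquad\mathbb E|\xi|^2=\tfrac34.$$
Since $\sum_iv_i=0$, Newton's identities give
$$L(z+v_1,z+v_2,z+v_3)=\widehat L(z)-\frac12\sum_iL(z,v_i^2)+\frac13\sum_i\widehat L(v_i)=\frac13\sum_i\mathbb E\widehat L(z+\xi v_i).$$
By extremality and (18), the left side has modulus $\prod_i\|z+v_i\|=1+(\frac12+o(1))h$. The right side has modulus at most $1+(\frac38+o(1))h$. This is a contradiction. ∎

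## 8. Nonnegative hypermatrices

Let $A$ be a nonnegative symmetric $m$-matrix, with multilinear form $L$ on $\ell_p^N$. In the notation of [9], the spectral $p$-norm $\|A\|_p$ is $\|L\|$, and the $p$-spectral radius $\eta^{(p)}(A)$ is $\|\widehat L\|$.

**Proposition 15.** For all $m\ge2$ and $p\ge1$,
$$\|A\|_p\le\max\{1,\Pi_m\}\,\eta^{(p)}(A),$$
and the constant is sharp. Hence $\|A\|_p=\eta^{(p)}(A)$ for all such $A$ if and only if $p\ge m\log m/\log m!$.

*Proof.* Bristiel and Caputo [3] proved that a nonnegative $m\times m$ matrix with rows $R_1,\dots,R_m$ has permanent at most $\max\{1,m!/m^{m/p}\}\prod_k\|R_k\|_p$.

The norm $\|L\|$ is attained at nonnegative unit vectors $x_1,\dots,x_m$. The vector $z=(\frac1m\sum_ix_i^p)^{1/p}$ is a unit vector. Symmetry of $A$ and the permanent inequality give
$$L(x_1,\dots,x_m)=\sum_{j_1,\dots,j_m}\frac{a_{j_1\dots j_m}}{m!}\operatorname{per}\big(x_i(j_k)\big)_{k,i}\le\max\{1,\Pi_m\}\,\widehat L(z).$$
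The polynomials $z_1^m$ and $z_1\cdots z_m$ show sharpness. ∎

For $m\ge3$ the threshold lies in $(1,2)$, which proves Nikiforov's conjecture.
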